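\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage{enumitem}
\usepackage[a4paper, margin=0.9in]{geometry}
\usepackage{hyperref}

\setlist[enumerate]{label=(\roman*),leftmargin=0.9cm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\VV}{\mathrm{V}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Card}{\mathrm{Card}}
\newcommand{\HH}[1]{\mathrm{H}(#1)}
\newcommand{\Pow}[1]{\mathcal{P}(#1)}
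\newcommand{\Pc}[1]{\mathcal{P}_{\omega_1}(#1)}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\Add}{\mathrm{Add}(\omega,1)}
\newcommand{\Col}{\mathrm{Col}(\omega_1,{<}\theta)}
\newcommand{\Set}[2]{\{#1~\vert~#2\}}
\newcommand{\seq}[2]{\langle #1~\vert~#2\rangle}

\title[Characterizing all large cardinals]{Neeman's pure side condition forcing characterizes every large cardinal property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holy, L\"ucke and Njegomir showed that several large cardinal properties of a cardinal $\theta$ can be recognized in extensions by Neeman's pure side condition forcing. We show that this is true of every first-order property of $\theta$: whenever the forcing turns $\theta$ into $\omega_2$, the ground model is definable in the extension by one fixed formula without parameters. The definition uses clubs of countable sets of ordinals, and it yields strong characterizations of all properties that imply inaccessibility. We also answer a question of these authors by showing that adding a Cohen real and then L\'evy collapsing characterizes indescribable, subtle and ineffable cardinals.
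\end{abstract}

\maketitle

\section{Introduction}

When a large cardinal $\theta$ is collapsed to $\omega_2$, some of its largeness survives in the form of combinatorial principles, and some information is usually lost. Holy, L\"ucke and Njegomir \cite{HLN} proposed the following way to say that a particular property of $\theta$ is not lost. Here $\Card$ is the class of infinite cardinals.

\begin{definition}[\cite{HLN}]\label{def:char}
Let $\Phi(v)$ and $\varphi(v)$ be formulas without parameters. A definable sequence $\seq{\PP(\theta)}{\theta\in\Card}$ of partial orders \emph{characterizes $\Phi$ through $\varphi$} if $\ZFC$ proves that
$$\Phi(\theta)~\longleftrightarrow~\one_{\PP(\theta)}\Vdash\varphi(\check\theta)$$
for all $\theta\in\Card$. The characterization is \emph{strong} if $\ZFC$ also proves that $\Phi$ and $\varphi$ agree at inaccessible cardinals.
\end{definition}

They observed that the L\'evy collapse fails to characterize even inaccessibility. For the pure side condition forcing $\PP_\theta$ of Neeman \cite{Neeman}, they obtained strong characterizations of the following notions:
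\begin{itemize}[leftmargin=0.7cm]
\item Inaccessible, Mahlo and $\Pi^m_n$-indescribable cardinals.
\item Subtle cardinals, and $\lambda$-ineffable cardinals for $\lambda=\lambda^{{<}\theta}$.
\item Measurable, $\gamma$-supercompact and supercompact cardinals.
\item Almost huge and super almost huge cardinals.
\end{itemize}
The case of weak compactness goes back to \cite{Neeman}. Later, Eskew \cite{Eskew} used a variant of the forcing to characterize his \emph{ambitious} cardinals. In these results, the principle $\varphi$ is tailored to the notion at hand.

The aim of this paper is to show that Neeman's forcing loses no information at all. A cardinal $\theta$ is \emph{countably inaccessible} if it is regular and $\delta^\omega<\theta$ for all $\delta<\theta$. By \cite[Theorem 2.23]{HLN}, these are exactly the cardinals that $\PP_\theta$ turns into $\omega_2$. In Section \ref{section:kernel}, we will define a class $\KK_\theta$, the \emph{$\theta$-kernel} of the universe, by a formula whose only parameter is $\theta$.

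\begin{theorem}\label{thm:ground}
If $\theta$ is countably inaccessible and $G$ is $\PP_\theta$-generic over $\VV$, then
$$(\KK_\theta)^{\VV[G]}~=~\VV~=~(\KK_\theta)^{\VV}.$$
In particular, $\VV=(\KK_{\omega_2})^{\VV[G]}$ is definable in $\VV[G]$ without parameters.
\end{theorem}

\begin{theorem}\label{thm:all}
Let $\Phi(v)$ be any formula that provably implies the countable inaccessibility of $v$. Then $\seq{\PP_\theta}{\theta\in\Card}$ strongly characterizes $\Phi$ through the formula
\begin{quote}
``$v$ is a regular cardinal greater than $\omega_1$, and $\Phi(v)$ holds in $\KK_v$''.
\end{quote}
\end{theorem}

This covers all notions listed above. It also covers Ramsey, strong, Woodin, strongly compact, extendible, huge and rank-into-rank cardinals, and even properties that are destroyed by adding a Cohen real, such as Laver indestructibility. The theorem remains true with arbitrary ground model parameters (Corollary \ref{cor:param}), so it applies to $\lambda$-ineffability for every $\lambda$. The hypothesis on $\Phi$ cannot be dropped (Proposition \ref{prop:sharp}). What the theorem does not provide is a familiar principle, like the tree property, for each individual notion.

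By results of Laver \cite{Laver} and Woodin, the ground model of a set forcing extension is always definable \emph{from a parameter}, and Hamkins' proof of this fact by approximation and covering (see \cite{FHR}) is one of our tools. The difficulty lies in removing the parameter. Glazer and Meadows \cite{GM} recently designed forcings whose extensions define their grounds without parameters, whereas we have to work with a given forcing that contains no coding apparatus. Our proof rests on a tension between two facts. On the one hand, we show that in $\VV[G]$, club many countable subsets of each ordinal below $\omega_2$ lie in $\VV$. On the other hand, by ideas of Gitik \cite{Gitik} and Veli\v{c}kovi\'c \cite{Vel}, every real of $\VV$ is coded into every club of countable subsets of $\theta$ in $\VV$.

Our second topic is the iteration $\CC_\theta=\Add*\Col$. In \cite[Question 9.1]{HLN}, it is asked whether these partial orders characterize $\Pi^m_n$-indescribability, subtlety or $\lambda$-ineffability. The analogue of Theorem \ref{thm:all} fails for them, but the answer is positive.

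\begin{theorem}\label{thm:C}
The sequence $\seq{\CC_\theta}{\theta\in\Card}$ strongly characterizes $\Pi^m_n$-indescribability for all $0<m,n<\omega$, subtlety, and ineffability. With $\lambda$ as a parameter, it also strongly characterizes $\lambda$-ineffability for all cardinals $\lambda\geq\theta$ with $\lambda^\omega=\lambda$.
\end{theorem}

Sections \ref{section:Neeman}--\ref{section:kernel} contain the proofs of Theorems \ref{thm:ground} and \ref{thm:all}. Section \ref{section:C} is independent of them and proves Theorem \ref{thm:C}. We close with some open questions.

\section{Neeman's pure side condition forcing}\label{section:Neeman}

We use the version of the forcing that is studied in \cite{HLN}.

\begin{definition}
Let $\theta$ be an infinite cardinal.
\begin{enumerate}
\item A \emph{small node} is a countable elementary submodel of $\HH\theta$ that belongs to $\HH\theta$. A \emph{transitive node} is a transitive elementary submodel of $\HH\theta$ that belongs to $\HH\theta$ and is closed under countable sequences.
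\item The conditions of $\PP_\theta$ are the finite $\in$-increasing sequences of nodes that are closed under intersections. We identify conditions with their ranges and order them by reverse inclusion.
\end{enumerate}
\end{definition}

A pair $(M,N)$ of inner models with $M\subseteq N$ has the \emph{$\sigma$-approximation property} \cite{Hamkins} if $M$ contains every $A\in N$ such that $A\subseteq M$ and $A\cap b\in M$ for all $b$ that are countable in $M$. We need the following known results.

\begin{fact}[{\cite[Theorem 2.23]{HLN}}]\label{fact:omega2}
If $\theta$ is countably inaccessible, then $\PP_\theta$ forces $\theta=\omega_2$. Conversely, if $\PP_\theta$ forces that $\theta$ is a regular cardinal greater than $\omega_1$, then $\theta$ is countably inaccessible.
\end{fact}

\begin{fact}[{\cite[Corollaries 2.31, 2.32, Claim 4.1]{Neeman}, \cite[Corollaries 2.9, 2.15]{HLN}}]\label{fact:basic}
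Let $\theta$ be countably inaccessible, let $Q$ be a node, and let $G$ be $\PP_\theta$-generic over $\VV$.
\begin{enumerate}
\item If $p\in\PP_\theta\cap Q$, then the closure of $p\cup\{Q\}$ under intersections is a condition.
\item If $Q\in p\in\PP_\theta$, then $p\cap Q$ is a condition, and every $t\in\PP_\theta\cap Q$ below $p\cap Q$ is compatible with $p$.
\item If $Q\in\bigcup G$, then $G\cap Q$ is $(\PP_\theta\cap Q)$-generic over $\VV$.
\item $\PP_\theta$ is proper, and $(\VV,\VV[G])$ has the $\sigma$-approximation property.
\end{enumerate}
\end{fact}

From now until the end of the proof of Theorem \ref{thm:ground}, we fix a countably inaccessible cardinal $\theta$, a sufficiently large regular cardinal $\vartheta$, and a filter $G$ on $\PP=\PP_\theta$ that is generic over $\VV$. Nodes are always nodes of $\VV$, and a node \emph{contains} $z$ if $z$ is an element of it. The \emph{height} of a node $Q$ is the ordinal $\hgt(Q)=Q\cap\omega_1$.

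Set $\calN=\bigcup G$, and let $<$ be the well-ordering of $\calN$ by rank. The set $\calN$ is closed under intersections. A small node that is an element of a node is also a subset of it. By considering a condition containing two given nodes $Q<Q'$ of $\calN$, we therefore see that
\begin{equation}\label{eq:in}
\text{$Q\in Q'$ if $Q'$ is transitive or no transitive node of $\calN$ lies strictly between $Q$ and $Q'$.}
\end{equation}

Call $X\prec\HH\vartheta$ \emph{full} if $\PP\in X$, $|X|<\theta$, $X\cap\theta\in\theta$ and ${}^\omega X\subseteq X$. By countable inaccessibility, every element of $\HH\vartheta$ belongs to a full model, obtained as the union of a chain of length $\omega_1$. If $X$ is full, then $X\cap\HH\theta$ is a transitive node. Fact \ref{fact:basic}(i) now shows that every element of $\HH\theta^\VV$ belongs to a small node and to a transitive node of $\calN$. In particular, the transitive nodes of $\calN$ have order type $\theta$. If $T$ is one of them, then $T^+$ denotes the next one.

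\begin{lemma}\label{lemma:capture}
Every subset of $\omega_1$ in $\VV[G]$ lies in $\VV[G\cap W]$ for some transitive node $W\in\calN$.
\end{lemma}

\begin{proof}
Given a condition $p$ and a name $\dot B$ for a subset of $\omega_1$, choose a full model $X$ containing both, and set $W=X\cap\HH\theta$. For each $\xi<\omega_1$, the conditions in $W$ that decide whether $\xi\in\dot B$ are dense in $\PP\cap W$. By Fact \ref{fact:basic}(iii), the condition $p\cup\{W\}$ forces $\dot B\in\VV[\dot G\cap W]$.
\end{proof}

Being a node is not a first-order property over $\HH\theta$, so a node need not contain any other nodes. The next lemma provides a way around this problem.

\begin{lemma}\label{lemma:hull}
If $Q$ is a node, then $\bigcup Q$ is a transitive elementary submodel of $\HH\theta$ with $Q\subseteq\bigcup Q$. If $Q'$ is a node with $Q\in Q'$, and $z\in Q'\cap\bigcup Q$, then there is a small node $N\in Q'$ with $z\in N$.
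\end{lemma}

\begin{proof}
Since $Q$ is closed under singletons and transitive closures, $\bigcup Q$ is a transitive superset of $Q$. Given $y\in Q$ and an existential formula, Collection in $\HH\theta$ and elementarity yield a set in $Q$ that contains witnesses for all true instances of the formula with parameters from $y$. Hence $\bigcup Q\prec\HH\theta$. By elementarity, $Q'$ contains a countable $N\prec\bigcup Q$ with $z\in N$, and this is a small node.
\end{proof}

\begin{lemma}\label{lemma:successor}
Let $T$ be a transitive node in a condition $q$, and let $Q$ be the next node of $q$. Assume that $T\in Q'\in Q$ for some node $Q'$. If $\alpha<\hgt(Q)$, then some $q'\leq q$ forces that the immediate successor of $T$ in $\calN$ contains $\alpha$.
\end{lemma}

\begin{proof}
The last node of $t=q\cap Q$ is $T$. Hence $\langle t,\alpha\rangle\in Q\cap\bigcup Q'$, and Lemma \ref{lemma:hull} yields a small node $N\in Q$ containing $t$ and $\alpha$. Choose such an $N$ of minimal rank. By Fact \ref{fact:basic}(i) and (ii), there is $q'\leq q$ with $N\in q'$.

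Suppose that some $q''\leq q'$ has a node strictly between $T$ and $N$, and let $Q''$ be the immediate predecessor of $N$ in $q''$. Then $Q''\in N$ and $T\in\bigcup Q''$, so $\langle t,\alpha\rangle\in N\cap\bigcup Q''$. By Lemma \ref{lemma:hull}, some small node in $N\subseteq Q$ contains $t$ and $\alpha$. This contradicts the minimality of $N$. Therefore $q'$ forces $N$ to be the immediate successor of $T$.
\end{proof}

\section{Countable sets from the ground model}\label{section:countable}

In this section, we work in $\VV[G]$ and locate the countable sets that belong to $\VV$. In \cite{Neeman}, continuous sequences of models are obtained by adding \emph{decorations} to the conditions. Our first lemma shows that the traces on a fixed transitive node are continuous without them.

\begin{lemma}\label{lemma:club}
If $T\in\calN$ is transitive, then
$$D_T~=~\Set{N\cap T}{N\in\calN\text{ is small and }T\in N}~\subseteq~\VV$$
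is a $\subseteq$-chain and a club in $\Pc T$. Distinct elements of $D_T$ have distinct heights.
\end{lemma}

\begin{proof}
Let $I$ be the set of nodes of $\calN$ strictly between $T$ and $T^+$. If $N\in\calN$ is small and contains $T$, then $N\cap T^+\in I$. Together with \eqref{eq:in}, this shows that $D_T=\Set{N\cap T}{N\in I}$, and that $I$ is a chain under both $\in$ and $\subseteq$ along which heights strictly increase. By properness, every countable subset of $T$ is covered by a countable $b\subseteq T$ in $\VV$. Some small node of $\calN$ contains $b$ and $T$, so $D_T$ is cofinal in $\Pc T$.

Now let $N_0<N_1<\dots$ be in $I$. Since $I$ contains nodes of arbitrarily large countable height, there is a least $N\in I$ above all $N_m$. It remains to show that every $z\in N\cap T$ lies in some $N_m$. In $\VV$, let $E$ be the set of all $t\in\PP\cap N$ with $T\in t$ that satisfy one of the following statements:
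\begin{enumerate}[label=(\alph*)]
\item Some small node of $t$ contains $T$ and $z$.
\item The last node of $t$ is not an element of any node that belongs to $N$.
\end{enumerate}
Assume that $T\in t\in\PP\cap N$ and that a node $Q\in N$ witnesses the failure of (b). Then $\langle t,z\rangle\in N\cap\bigcup Q$. By Lemma \ref{lemma:hull} and Fact \ref{fact:basic}(i), the condition $t$ has an extension in $\PP\cap N$ that satisfies (a). Hence $E$ is dense below $\{T\}$ in $\PP\cap N$, and Fact \ref{fact:basic}(iii) yields $t\in E\cap G$.

By the minimality of $N$, all nodes of $t$ lie below some $N_m$. By \eqref{eq:in}, the last node of $t$ is then an element of $N_m\in N$, so (b) fails. The node given by (a) is a subset of $N_m$, and thus $z\in N_m$.
\end{proof}

The first half of the next proof is Hamkins' argument from the proof of ground model definability.

\begin{corollary}\label{cor:chain}
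Let $\seq{y_\xi}{\xi<\omega_1}$ be a continuous $\subseteq$-increasing sequence of countable sets of ordinals. Assume that for each $\xi$, there is $b_\xi\in\VV$ with $y_\xi\subseteq b_\xi\subseteq y_{\xi+1}$. Then $y_\xi\in\VV$ for club many $\xi$.
\end{corollary}

\begin{proof}
Let $Y$ be the union of the sequence. If $b$ is countable in $\VV$, then $Y\cap b=b_\xi\cap b\in\VV$ for all large $\xi$. Hence $Y\in\VV$ by the $\sigma$-approximation property. Since $\gamma=\otp(Y)<\omega_2=\theta$, some transitive $T\in\calN$ contains $\gamma$. By Lemma \ref{lemma:club}, the set $\Pc\gamma\cap\VV$ contains a club. The increasing enumeration of $Y$ is in $\VV$, so $\Pc Y\cap\VV$ contains a club too. This club contains $y_\xi$ for club many $\xi$.
\end{proof}

The following proposition is the main step of our argument. It shows that a sufficiently closed countable subset of $\theta$ is either in $\VV$ or not added by a given initial segment of the forcing.

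\begin{proposition}\label{prop:top}
Let $W\in\calN$ be transitive, and let $M\prec\HH\vartheta^{\VV[G]}$ be countable with $G,W\in M$. If $M\cap\theta\in\VV[G\cap W]$, then $M\cap\theta\in\VV$.
\end{proposition}

\begin{proof}
Set $x=M\cap\theta$ and $\alpha=M\cap\omega_1$, and let $\calT$ be the set of transitive nodes in $\calN\cap M$ above $W$. Then $\calT$ has no largest element and $x\subseteq\bigcup\calT$. For $T\in\calT$, we have $D_T\in M$, and hence $M\cap T\in D_T$.

Fix a $(\PP\cap W)$-name $\dot x$ for $x$. A transitive node $T\in\calN$ is definable from $G$ and the ordinal $T\cap\theta$. So if $T\cap\theta\in x$, then the immediate successor of $T$, which is a small node, is an element and a subset of $M$. Hence there is $p\in G$ with $W\in p$ that forces the following statement:
\begin{itemize}
\item[$(*)$] If $T\in\calN$ is transitive and $T\cap\theta\in\dot x^{\dot G\cap W}$, then the immediate successor of $T$ does not contain $\alpha$.
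\end{itemize}

\begin{claim*}
Every $T\in\calT$ is an element of a small node $N\in p$ with $\hgt(N)\leq\alpha$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Suppose that this fails for $T$. Choose $s\in G\cap W$ that forces $T\cap\theta\in\dot x$ in $\PP\cap W$, and choose $q_0\in G$ with $p\cup s\cup\{T,T^+\}\subseteq q_0$. Let $q$ be obtained from $q_0$ by deleting all small nodes of height at most $\alpha$ that contain $T$.

Deleting small nodes from an $\in$-increasing sequence leaves it $\in$-increasing. If the intersection of two nodes of $q_0$ is deleted, then both contain $T$ and one has height at most $\alpha$, so that node is deleted as well. Hence $q$ is a condition. By our assumption on $T$, we still have $p\cup s\cup\{T,T^+\}\subseteq q$.

Let $Q$ be the next node of $q$ after $T$. Then $Q\leq T^+$ and $\hgt(Q)>\alpha$. The immediate successor $Q'$ of $T$ in $\calN$ does not contain $\alpha$. Hence $T<Q'<Q$, and $T\in Q'\in Q$ by \eqref{eq:in}. Lemma \ref{lemma:successor} now yields $q'\leq q$ forcing that the immediate successor of $T$ contains $\alpha$. Since $q'$ extends $p$ and $s$, this contradicts $(*)$.
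\end{proof}

Let $P$ be the set of small nodes $N\in p$ with $\hgt(N)\leq\alpha$ that contain cofinally many elements of $\calT$. Since $p$ is finite, the claim yields $T_0\in\calT$ such that every $T\in\calT$ above $T_0$ belongs to a node in $P$.

Assume, towards a contradiction, that all $N\in P$ have height less than $\alpha$. If $N\in P$ and $T\in\calT\cap N$, then $N\cap T$ is the unique element of $D_T$ of height $\hgt(N)\in M$, and so $N\cap T\in M$. As such nodes $T$ are cofinal in $\calT$, we get $N\cap T\in M$ for all $N\in P$ and all $T\in\calT$. Choose $T_1\in\calT$ such that uncountably many transitive nodes of $\calN$ lie between $T_0$ and $T_1$. The set $\bigcup_{N\in P}(N\cap T_1)$ is a countable element of $M$. By elementarity, it omits some $T\in\calT$ with $T_0<T<T_1$. This contradicts the choice of $T_0$.

Hence some $N\in P$ has height $\alpha$. By Lemma \ref{lemma:club}, we have $N\cap T=M\cap T$ for all $T\in\calT\cap N$. Therefore $x=N\cap\sup(x)\in\VV$.
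\end{proof}

We can now describe $\Pc\theta^\VV$, up to a non-stationary set, without referring to $\VV$ or $G$.

\begin{definition}
Given sets of ordinals $A$ and $y$, the \emph{pattern of $A$ in $y$} is the set
$$[A]_y~=~\Set{\otp(y\cap\xi)}{\xi\in A\cap y}.$$
A set $S\subseteq\Pc\theta$ is \emph{narrow} if $\Set{[x]_y}{x,y\in S}$ has cardinality less than $\theta$.
\end{definition}

\begin{corollary}\label{cor:narrow}
In $\VV[G]$, the set $\Pc\theta^\VV$ is narrow, and for every narrow set $S$, there is a club $C$ in $\Pc\theta$ with $S\cap C\subseteq\VV$.
\end{corollary}

\begin{proof}
The first statement holds because $(2^\omega)^\VV<\theta$. For the second, we may assume that $S$ is stationary. The patterns $[x]_y$ with $x,y\in S$ can be coded by a single subset of $\omega_1$. By Lemma \ref{lemma:capture}, they all lie in $\VV[G\cap W]$ for some transitive $W\in\calN$. Let $C$ be a club of sets of the form $M\cap\theta$, where $M\prec\HH\vartheta$ is countable and contains $G$ and $W$.

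Fix $x\in S\cap C$ and set $\gamma=\sup(x)$. Choose $y=M\cap\theta\in S\cap C$ with $x\cup\{\gamma\}\subseteq y$. Then $M$ contains a transitive $T\in\calN$ with $\gamma\in T$. Since $M\cap T\in D_T$, we have $y\cap\gamma\in\VV$. The set $x$ is the image of $[x]_y$ under the increasing enumeration of $y\cap\gamma$. Hence $x\in\VV[G\cap W]$, and Proposition \ref{prop:top} shows that $x\in\VV$.
\end{proof}

\section{Coding reals into clubs}\label{section:coding}

Next, we show that the countable sets found above suffice to recover all ground model reals. The following lemma is a variant of the coding of reals by triples due to Gitik \cite{Gitik} and Veli\v{c}kovi\'c \cite{Vel}; see also \cite[Section 1]{VW}. We include a proof because we need the three sets to agree below a given ordinal.

\begin{lemma}\label{lemma:coding}
Work in $\VV$. Given $F:[\theta]^{{<}\omega}\longrightarrow\theta$, $\mu<\theta$ and $r\in{}^\omega2$, there are $x_0,x_1,x_2\in\Pc\theta$ that are closed under $F$ and have the same intersection with $\mu$, such that
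$$r\in\LL\big[[x_0]_y,[x_1]_y,[x_2]_y\big]$$
for every set of ordinals $y\supseteq x_0\cup x_1\cup x_2$.
\end{lemma}

\begin{proof}
Write $a\sqsubset_\beta b$ if $a=b\cap\beta\neq b$. Let $\calF_0$ be the set of countable subsets of $\theta$ that are closed under $F$. Let $\calF_{\xi+1}$ consist of all $a\in\calF_\xi$ such that for unboundedly many $\beta<\theta$, there is $b\in\calF_\xi$ with $a\sqsubset_\beta b$. Take intersections at limit stages, and let $\calF$ be the eventual value of this sequence.

\begin{claim*}
$\calF\neq\emptyset$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Otherwise, every $a\in\calF_0$ has a rank $\rho(a)$ with $a\in\calF_{\rho(a)}\setminus\calF_{\rho(a)+1}$. Then there is $\beta(a)<\theta$ such that $\rho(b)<\rho(a)$ whenever $\beta(a)\leq\beta<\theta$ and $a\sqsubset_\beta b\in\calF_0$. By countable inaccessibility, there are $\delta_0<\delta_1<\dots<\theta$ that are closed under $F$ and satisfy $\beta(a)<\delta_n$ for all $a\in\calF_0$ with $a\subseteq\delta_n$. Choose $x\in\calF_0$ containing all $\delta_n$. Then $x\cap\delta_n\sqsubset_{\delta_n}x\cap\delta_{n+1}$ for all $n$, and the ordinals $\rho(x\cap\delta_n)$ strictly decrease, a contradiction.
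\end{proof}

Fix $a\in\calF$, and let $\seq{i_n}{n<\omega}$ be the sequence $\langle2,r(0),2,r(1),\dots\rangle$. Start with three copies of $a$, indexed by $0$, $1$ and $2$. At step $n$, choose $\beta<\theta$ above $\mu$ and above all ordinals used so far, and replace the current set with index $i_n$ by a $\sqsubset_\beta$-extension in $\calF$. Let $B_n$ be the non-empty set of ordinals added in this step. Then the sets $x_i=a\cup\bigcup\Set{B_n}{i_n=i}$ are closed under $F$ and agree below $\mu$.

We have $a=x_0\cap x_1\cap x_2$, and $i_n\neq i_{n+1}$ for all $n$. Hence $B_0,B_1,\dots$ are the successive maximal intervals of $(x_0\cup x_1\cup x_2)\setminus a$ that are included in a single $x_i$. So $r$ can be read off from the image of $\langle x_0,x_1,x_2\rangle$ under any order-preserving map.
\end{proof}

This lemma cannot be applied directly to clubs in $\VV[G]$, because the three sets need not be traces of nodes in one generic sequence. Instead, we realize their three patterns in different places.

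\begin{proposition}\label{prop:reals}
If $r\in({}^\omega2)^\VV$ and $C$ is a club in $\Pc\theta$ in $\VV[G]$, then $r$ is constructible from six elements of $C\cap\VV$.
\end{proposition}

\begin{proof}
Work in $\VV$, and fix a condition $p$ and a name $\dot C$ for a club in $\Pc\theta$. Choose a full model $X$ containing $p$ and $\dot C$, set $W=X\cap\HH\theta$, and fix a bijection $e:\mu\longrightarrow W$ with $\mu<\theta$. Apply Lemma \ref{lemma:coding} to a function $F$ that codes Skolem functions for $\HH\vartheta$ with parameters $\PP,p,\dot C,W,e$. We obtain countable models $M_0,M_1,M_2\prec\HH\vartheta$ containing these parameters such that the sets $x_i=M_i\cap\theta$ are as in that lemma. Choose a countable $M\prec\HH\vartheta$ containing $M_0$, $M_1$ and $M_2$. Set
$$N_i=M_i\cap\HH\theta,\qquad N=M\cap\HH\theta,\qquad z_i=[x_i]_{N\cap\theta}.$$
Then $r\in\LL[z_0,z_1,z_2]$. Moreover, $N_i\cap W=e[x_i\cap\mu]$ does not depend on $i$.

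Let $q_i$ be the closure of $p\cup\{W,N_i,N\}$ under intersections. By three applications of Fact \ref{fact:basic}(i), this is a condition. Since all nodes of $p$ are subsets of $W$, the set $q_i\cap W$ is the closure of $p\cup\{N_i\cap W,N\cap W\}$ under intersections. Hence $s=q_i\cap W$ is an extension of $p$ that does not depend on $i$.

Let $E_i$ be the set of conditions $q$ for which there are $x,y\in\Pc\theta$ with $[x]_y=z_i$ and $q\Vdash\check x,\check y\in\dot C$. By Fact \ref{fact:basic}(iii), $q_i$ is a master condition for $M_i$ and for $M$. It therefore forces $x_i$ and $N\cap\theta$ into $\dot C$, and so $q_i\in E_i$. Since $z_i$ is hereditarily countable, we have $z_i\in X$ and $E_i\in X$.

Suppose that some $t\leq s$ is incompatible with all elements of $E_i$. By elementarity, we can find such a $t$ in $\PP\cap X=\PP\cap W$. But then $t$ is compatible with $q_i$ by Fact \ref{fact:basic}(ii). Hence each $E_i$ is predense below $s$. This shows that $s$ forces each of $z_0,z_1,z_2$ to be of the form $[x]_y$ with $x,y\in\dot C\cap\VV$.
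\end{proof}

\section{Recovering the ground model}\label{section:kernel}

We are now ready to define the kernel. The definition makes sense for every uncountable cardinal $\theta$ in every model of $\ZFC$.

\begin{definition}\label{def:kernel}
\begin{enumerate}
\item We let $R_\theta$ be the set of all bounded $z\subseteq\omega_1$ for which there is a narrow set $S\subseteq\Pc\theta$ such that, for every club $C$ in $\Pc\theta$, the set $z$ is constructible from finitely many elements of $S\cap C$.
\item Let $A$ be a set of ordinals, and let $\lambda$ be least with $A\cup\omega_1\subseteq\lambda$. We call $A$ \emph{$\theta$-traceable} if for every $F:\Pc\lambda\longrightarrow\Pc\lambda$, there is a continuous $\subseteq$-increasing sequence $\seq{y_\xi}{\xi<\omega_1}$ in $\Pc\lambda$ with $F(y_\xi)\subseteq y_{\xi+1}$ and $[A]_{y_\xi}\in R_\theta$ for all $\xi<\omega_1$.
\item The \emph{$\theta$-kernel} $\KK_\theta$ is the union of all classes $\LL[A]$ with $A$ $\theta$-traceable.
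\end{enumerate}
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:ground}]
Let $R$ be the set of bounded subsets of $\omega_1$ in $\VV$. Each element of $R$ is constructible from a real in $\VV$.

First, work in $\VV$. The set $\Pc\theta$ is narrow, and every club in it includes the set of countable closure points of some $F:[\theta]^{{<}\omega}\longrightarrow\theta$. So Lemma \ref{lemma:coding}, with $y=\theta$, shows that $R_\theta=R$. Hence all sets of ordinals are $\theta$-traceable, and $\KK_\theta=\VV$.

Now, work in $\VV[G]$. By Proposition \ref{prop:reals}, the narrow set $\Pc\theta^\VV$ witnesses that $R\subseteq R_\theta$. The second part of Corollary \ref{cor:narrow} shows that $R_\theta\subseteq R$. It remains to prove that a set of ordinals $A$ is $\theta$-traceable if and only if it is in $\VV$. Let $\lambda$ be as in Definition \ref{def:kernel}(ii).

Assume that $A\in\VV$, and fix $F$. By properness, there is a continuous sequence $\seq{y_\xi}{\xi<\omega_1}$ in $\Pc\lambda$ with $y_\xi\cup F(y_\xi)\subseteq y_{\xi+1}\in\VV$ for all $\xi$. By Corollary \ref{cor:chain}, we can pass to a club subsequence consisting of sets in $\VV$. All patterns of $A$ in these sets lie in $R$, so the subsequence is as required.

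Conversely, assume that $A$ is $\theta$-traceable, and fix $b\in\Pc\lambda^\VV$. Choose $F$ such that $y\cup b\subseteq F(y)\in\VV$ for all $y\in\Pc\lambda$, and let $\seq{y_\xi}{\xi<\omega_1}$ be a corresponding sequence. By Corollary \ref{cor:chain}, there is $\xi>0$ with $y_\xi\in\VV$. Since $[A]_{y_\xi}\in R\subseteq\VV$, we get $A\cap y_\xi\in\VV$, and hence $A\cap b\in\VV$. The $\sigma$-approximation property now yields $A\in\VV$.
\end{proof}

The following corollary contains Theorem \ref{thm:all}.

\begin{corollary}\label{cor:param}
Let $\Phi(v,w)$ be a formula, and let $\varphi(v,w)$ state that $v$ is a regular cardinal greater than $\omega_1$ and $\Phi(v,w)$ holds in $\KK_v$. The following statements are equivalent for every infinite cardinal $\theta$ and every set $a$:
\begin{enumerate}
\item $\theta$ is countably inaccessible and $\Phi(\theta,a)$ holds.
\item $\one_{\PP_\theta}\Vdash\varphi(\check\theta,\check a)$.
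\item $\theta$ is countably inaccessible and $\varphi(\theta,a)$ holds.
\end{enumerate}
\end{corollary}

\begin{proof}
By Fact \ref{fact:omega2}, each statement implies that $\theta$ is countably inaccessible. Then $\theta$ is a regular cardinal greater than $\omega_1$ in $\VV$ and in all $\PP_\theta$-generic extensions, and the $\theta$-kernel of each of these models is $\VV$.
\end{proof}

We end this section by showing that Theorem \ref{thm:all} extends neither to arbitrary formulas nor to the partial orders $\CC_\theta$.

\begin{proposition}\label{prop:sharp}
Assume that the existence of an inaccessible cardinal is consistent with $\ZFC$.
\begin{enumerate}
\item The sequence $\seq{\PP_\theta}{\theta\in\Card}$ does not characterize the formula ``$\,\VV=\LL$''.
\item The sequence $\seq{\CC_\theta}{\theta\in\Card}$ does not characterize the formula ``$\,v$ is inaccessible and $\VV=\LL$''.
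\end{enumerate}
\end{proposition}

\begin{proof}
Let $\iota$ be inaccessible in $\LL$, and let $c$ be a Cohen real over $\LL$. Every $\CC_\iota$-generic extension of $\LL[c]$ is a $\CC_\iota$-generic extension of $\LL$. So every statement about $\iota$ that is forced over $\LL$ is also forced over $\LL[c]$. This proves (ii).

For (i), let $\seq{\kappa_\xi}{\xi<\iota}$ enumerate all $\kappa<\iota$ with $\LL_\kappa\prec\LL_\iota$, and set $\theta=\kappa_{\omega+1}$. In both $\LL$ and $\LL[c]$, we have $\HH\theta=\VV_\theta$, and the transitive elementary submodels of $\VV_\theta$ that belong to $\VV_\theta$ are the sets $\VV_{\kappa_n}$ with $n\leq\omega$. The proof of Lemma \ref{lemma:hull} applies, so every node $N$ has a \emph{level} $n\leq\omega$ with $\bigcup N=\VV_{\kappa_n}$. Every countable elementary submodel of $\VV_{\kappa_n}$ that contains all $\kappa_m$ with $m<n$ has level $n$. Hence each $\kappa_n$ has countable cofinality, and there are no transitive nodes.

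Levels strictly increase along conditions. The conditions with a node of level $\omega$ are dense, and each of them has only countably many extensions. Hence every $\PP_\theta$-generic extension of $\LL[c]$ is a Cohen extension of $\LL$. In $\LL$, fix a node $N$ of level $\omega$ containing all $\kappa_n$ with $n<\omega$. Every condition in $N$ belongs to two distinct nodes in $N$ of the same level, and no condition contains both. So $\PP_\theta$ is countable and atomless below $\{N\}$. Therefore, if $\PP_\theta$ forces $\varphi(\theta)$ over $\LL$, then $\varphi(\theta)$ holds in all Cohen extensions of $\LL$, and $\PP_\theta$ forces $\varphi(\theta)$ over $\LL[c]$.
\end{proof}

\section{Indescribable, subtle and ineffable cardinals}\label{section:C}

We now turn to Theorem \ref{thm:C}. A \emph{list} is a sequence $\seq{d_a}{a\in A}$ with $d_a\subseteq a$ for all $a\in A$. An uncountable regular cardinal $\theta$ is \emph{subtle} if for every list indexed by $\theta$ and every club $C$ in $\theta$, there are $\gamma<\gamma'$ in $C$ with $d_\gamma=d_{\gamma'}\cap\gamma$. It is \emph{$\lambda$-ineffable} if for every list indexed by $\mathcal P_\theta(\lambda)$, there is $D\subseteq\lambda$ with $d_a=D\cap a$ for stationarily many $a$. Ineffability is equivalent to $\theta$-ineffability. All these properties imply inaccessibility.

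For every $\theta$, the partial order $\CC_\theta$ is proper, and it has the $\sigma$-approximation property by \cite{Hamkins}. If $\theta$ is inaccessible, then $\CC_\theta$ satisfies the $\theta$-chain condition and turns $\theta$ into $\omega_2$. Using nice names for the second coordinates, we then view $\CC_\theta$ as the increasing union of the complete suborders $\CC_\gamma\in\VV_\theta$ for $\gamma<\theta$. This union is continuous at ordinals of uncountable cofinality, and the quotients are $\sigma$-closed. We write $q\restriction\gamma$ and $G_\gamma$ for the restrictions of conditions and filters to $\CC_\gamma$. Every extension of $q\restriction\gamma$ in $\CC_\gamma$ is compatible with $q$.

The ground model of a $\CC_\theta$-generic extension is not unique. We show that any two such ground models nevertheless agree on the properties in question.

\begin{theorem}\label{thm:transfer}
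Let $\VV[G]=\UU[H]$, where $G$ is $\CC_\theta^\VV$-generic over $\VV$ and $H$ is $\CC_\theta^\UU$-generic over $\UU$. If $\theta$ is inaccessible in $\VV$, then it is inaccessible in $\UU$, and the following statements hold:
\begin{enumerate}
\item If $\theta$ is $\Pi^m_n$-indescribable in $\VV$, then it is $\Pi^m_n$-indescribable in $\UU$.
\item If $\theta$ is subtle in $\VV$, then it is subtle in $\UU$.
\item If $\lambda^\omega=\lambda\geq\theta$ and $\theta$ is $\lambda$-ineffable in $\VV$, then $\theta$ is $\lambda$-ineffable in $\UU$.
\end{enumerate}
\end{theorem}

We work in the setting of this theorem. The first lemma replaces the $\sigma$-approximation property, which fails for the quotients of $\CC_\theta$. Its proof is a variation of the fusion argument used in \cite{Hamkins}.

\begin{lemma}\label{lemma:perfect}
If $\gamma<\theta$, $Z\in\UU$ and $\Pc Z^\UU\in\VV[G_\gamma]$, then $\Pow Z^\UU\subseteq\VV[G_\gamma]$.
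\end{lemma}

\begin{proof}
Set $\calA=\Pc Z^\UU$. By the properness of $\CC_\theta^\UU$, this set is stationary in $\VV[G]$, and hence in $\VV[G_\gamma]$. Assume that the lemma fails, and work in $\VV[G_\gamma]$. Then some condition $q$ in the $\sigma$-closed quotient forces that a name $\dot A$ denotes a new subset of $Z$ with $\dot A\cap b\in\calA$ for all $b\in\calA$. Choose a countable elementary submodel $M$ of a large $\HH\vartheta$ that contains these objects and satisfies $b=M\cap Z\in\calA$. Fix an enumeration of $b$ in type $\omega$.

Build a tree $\seq{q_s}{s\in{}^{{<}\omega}2}$ of extensions of $q$ in $M$, descending along branches, such that $q_s$ decides $\dot A$ on the first $|s|$ elements of $b$, and such that $q_{s^\frown0}$ and $q_{s^\frown1}$ decide $\dot A$ differently at some element of $b$. Every branch has a lower bound, so it determines a value of $\dot A\cap b$, and this value lies in $\calA$. Hence $\Pow b^\UU$ includes a perfect set of $\VV[G]$.

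All reals of $\VV[G]$ lie in a Cohen extension $\UU[c]$. So $\UU[c]$ contains a perfect set $P$ of reals from $\UU$. Fix a name $\dot P\in\UU$ for it. For some initial segment $s$ of $c$, the closed set $\Set{r}{s\Vdash\check r\in\dot P}$ is uncountable in $\UU$, and therefore includes all branches of a perfect tree in $\UU$. Since $P$ is closed, it contains all branches of this tree in $\UU[c]$. One of these branches is not in $\UU$, a contradiction.
\end{proof}

Fix a cardinal $\lambda\geq\theta$ with $\lambda^\omega=\lambda$ in $\VV$, and a name $\dot\calA\in\VV$ for $\calA=\Pc\lambda^\UU$. In $\VV$, let $Y_a$ be the Skolem hull of $a\cup\{\theta,\lambda,\dot\calA\}$ in a sufficiently large $\HH\vartheta$ with a fixed well-ordering. Let $E$ be the club of all $a\in\mathcal P_\theta(\lambda)$ with $Y_a\cap\lambda=a$ and $\gamma_a=a\cap\theta\in\theta$. Call $a\in E$ \emph{good} if all countable subsets of $a$ belong to $Y_a$. In this case, $\gamma_a$ has uncountable cofinality and $Y_a\cap\CC_\theta=\CC_{\gamma_a}$. If $\lambda=\theta$, then $E$ is a club of ordinals, and its good elements are those of uncountable cofinality.

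\begin{lemma}\label{lemma:good}
If $a$ is good, then $a\in\UU$ and $\Pow a^\UU\subseteq\VV[G_{\gamma_a}]$.
\end{lemma}

\begin{proof}
By the chain condition, $Y_a[G]$ is an elementary submodel of $\HH\vartheta^{\VV[G]}$ with $Y_a[G]\cap\lambda=a$. Every countable subset of $a$ in $\VV[G]$ is added by the Cohen real and covered by a countable set in $Y_a$. It therefore has an $\Add$-name in $Y_a$.

If $b\in\calA$, then $b\cap a\in Y_a[G]$, and elementarity yields $b'\in\calA\cap Y_a[G]$ with $b\cap a\subseteq b'\subseteq a$. Hence $b\cap a=b\cap b'\in\UU$. By the $\sigma$-approximation property, $a\in\UU$.

For each $\Add$-name $\dot b\in Y_a$, a maximal antichain deciding whether $\dot b\in\dot\calA$ is included in $Y_a\cap\CC_\theta=\CC_{\gamma_a}$. Thus $\Pc a^\UU=\calA\cap\Pow a$ belongs to $\VV[G_{\gamma_a}]$, and Lemma \ref{lemma:perfect} applies.
\end{proof}

Given these lemmas, we can adapt the arguments of \cite[Theorems 5.6, 6.7 and 6.13]{HLN}.

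\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Apply Lemma \ref{lemma:good} with $\lambda=\theta$. For each $\mu<\theta$, it yields $\gamma<\theta$ with $\Pow\mu^\UU\subseteq\VV[G_\gamma]$. Since $\theta$ is inaccessible in $\VV[G_\gamma]$ and regular in $\VV[G]$, it is inaccessible in $\UU$.

(i) As in \cite[Section 5]{HLN}, we use pairs that do not raise infinite ranks. If $\gamma\leq\theta$ has uncountable cofinality and $k<\omega$, then the sets in $\Pc{\UU_{\gamma+k}}^\UU$ are canonically coded by elements of the rank initial segment $\UU_{\gamma+k}$. By the $\sigma$-approximation property, a subset of $\UU_{\gamma+k}$ in $\VV[G]$ belongs to $\UU$ if and only if its intersection with each set so coded is again so coded. This criterion only quantifies over $\UU_{\gamma+k}$. Iterating it and relativizing quantifiers, we associate to each $\Pi^m_n$-formula $\Psi$ a $\Pi^m_n$-formula $\Psi_*$ such that
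\begin{equation}\label{eq:rel}
(\VV_\gamma\models\Psi(A))^\UU~\Longleftrightarrow~(\HH\gamma\models\Psi_*(\UU_\gamma,A))^N
\end{equation}
holds for all $A\in\UU_{\gamma+1}$, whenever $N\subseteq\VV[G]$ is an inner model in which $\gamma$ is regular, $\UU_\gamma\subseteq\HH\gamma^N$ and $\UU_{\gamma+m}\subseteq N$.

Assume that $\VV_\theta\models\Psi(A)$ holds in $\UU$. In $\VV$, choose names $\dot Z,\dot A\subseteq\VV_\theta$ for $\UU_\theta$ and $A$. By \eqref{eq:rel}, some $p\in G$ forces $\HH\theta\models\Psi_*(\dot Z,\dot A)$. This forcing statement is a $\Pi^m_n$-statement over $\VV_\theta$, uniformly for inaccessible cardinals (see \cite[Lemma 5.4]{HLN}). By the chain condition, there is a club in $\VV$ whose elements $\gamma$ satisfy $(\dot Z\cap\VV_\gamma)^G=\UU_\gamma$ and $(\dot A\cap\VV_\gamma)^G=A\cap\UU_\gamma$. The forcing statement reflects to some $\gamma$ in this club that is inaccessible in $\VV$. Then $\HH\gamma\models\Psi_*(\UU_\gamma,A\cap\UU_\gamma)$ holds in $\VV[G_\gamma]$.

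If $\UU_{\gamma+k}\in\VV[G_\gamma]$, then $\Pc{\UU_{\gamma+k}}^\UU\in\VV[G_\gamma]$, so Lemma \ref{lemma:perfect} and the above criterion show that $\UU_{\gamma+k+1}\in\VV[G_\gamma]$. By induction, \eqref{eq:rel} applies to $N=\VV[G_\gamma]$. Hence $\Psi(A)$ reflects to $\gamma$ in $\UU$.

\smallskip

For (ii) and (iii), fix a name $\dot d\in\VV$ for a list $\vec d\in\UU$. In (ii), the list is indexed by $\theta$ and we set $\lambda=\theta$. In (iii), it is indexed by $\mathcal P_\theta(\lambda)^\UU$. By Lemma \ref{lemma:good}, some $p_0\in G$ forces that for all good $a$, the entry $\dot d_a$ is defined and is a subset of $a$ in $\VV[\dot G_{\gamma_a}]$.

Fix $p\leq p_0$, work in $\VV$, and shrink $E$ so that $p\in Y_a$ for all $a\in E$. For good $a\in E$, choose $q_a\leq p$ and a $\CC_{\gamma_a}$-name $\dot e_a$ for the characteristic function of a subset of $a$, such that $q_a$ forces this subset to be $\dot d_a$. Set
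$$u_a=\Set{\langle t,\xi,i\rangle\in\CC_{\gamma_a}\times a\times2}{t\Vdash_{\CC_{\gamma_a}}\dot e_a(\xi)=i}\qquad\text{and}\qquad c_a=\{q_a\restriction\gamma_a\}\cup u_a.$$
For the other $a\in E$, let $c_a$ be a countable subset of $a$ that is not in $Y_a$. If $\lambda=\theta$, choose it cofinal in $a$ and of order type $\omega$. We regard each $c_a$ as a subset of the disjoint union $B$ of $\CC_\theta$, $\CC_\theta\times\lambda\times2$ and $\lambda$. A bijection between $\lambda$ and $B$ in $Y_\emptyset$ maps each $a\in E$ onto $B\cap Y_a$. We may therefore treat $\seq{c_a}{a\in E}$ as a list.

(ii) Every club in $\theta$ from $\UU$ includes a club $C\in\VV$. By subtlety, there are $\gamma<\gamma'$ in $C\cap E$ with $c_\gamma=c_{\gamma'}\cap Y_\gamma$. By thinning out $C$ first, we may assume that $q_\gamma\in\CC_{\gamma'}$ if $\gamma$ is good. Since $c_\gamma$ is infinite, $\gamma'$ is good, and hence so is $\gamma$. We get $q_\gamma\restriction\gamma=q_{\gamma'}\restriction\gamma'$ and $u_\gamma\subseteq u_{\gamma'}$. So $q_\gamma$ and $q_{\gamma'}$ have a common extension, and it forces $\dot d_\gamma=\dot d_{\gamma'}\cap\gamma$. By density, $C$ contains a coherent pair for $\vec d$.

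(iii) By $\lambda$-ineffability, there is $c\subseteq B$ such that $S=\Set{a\in E}{c_a=c\cap Y_a}$ is stationary. Suppose that $c$ meets the copy of $\lambda$ in $B$. Then no sufficiently large $a\in S$ is good, and so $c$ is a countable subset of $\lambda$. Since $\lambda^\omega=\lambda$, we get $c_a=c\in Y_a$ for all sufficiently large $a\in S$, a contradiction. Hence all $a\in S$ are good, $q_a\restriction\gamma_a$ is a fixed condition $r\leq p$ for $a\in S$, and $u_a=u\cap Y_a$ for a fixed set $u$.

Any two triples in $u$ lie in a common $u_a$. So $t$ and $t'$ are incompatible whenever $\langle t,\xi,0\rangle,\langle t',\xi,1\rangle\in u$. It follows that for $\dot D=\Set{\langle\check\xi,t\rangle}{\langle t,\xi,1\rangle\in u}$ and $a\in S$, the condition $q_a$ forces $\dot d_a=\dot D\cap a$. Every $r'\leq r$ is compatible with $q_a$ for all $a\in S$ with $r'\in Y_a$. By the chain condition, every club of the extension includes a club from $\VV$. Hence $r$ forces $\Set{a\in S}{q_a\in\dot G}$ to be stationary.

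By density, there is $D\subseteq\lambda$ in $\VV[G]$ such that $\Set{a\in\mathcal P_\theta(\lambda)^\UU}{d_a=D\cap a}$ is stationary in $\VV[G]$. If $b\in\calA$, then $D\cap b=d_a\cap b\in\UU$ for any $a\supseteq b$ in this set. Hence $D\in\UU$ by the $\sigma$-approximation property, and the set is stationary in $\UU$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\Phi$ be one of the listed properties. In the case of $\lambda$-ineffability, we include the equation $\lambda^\omega=\lambda$ in $\Phi$. Let $\varphi(\theta)$ be the following statement:
\begin{quote}
``Either $\theta$ is inaccessible and $\Phi(\theta)$ holds, or $\theta=\omega_2$ and the universe is a $\CC_\theta$-generic extension of a ground in which $\Phi(\theta)$ holds.''
\end{quote}
This is a first-order statement, because the grounds of the universe are uniformly definable from parameters \cite{FHR}. It agrees with $\Phi$ at inaccessible cardinals. If $\Phi(\theta)$ holds, then $\CC_\theta$ forces the second alternative. Conversely, assume that $\CC_\theta$ forces $\varphi(\theta)$. Since $\theta$ is not inaccessible in the extension, the second alternative holds there. Now apply Theorem \ref{thm:transfer}, with the witnessing ground as $\VV$ and the actual ground model as $\UU$.
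\end{proof}

\section{Concluding remarks and open questions}

Theorem \ref{thm:ground} covers all cardinals that remain regular and greater than $\omega_1$ after forcing with $\PP_\theta$, and the counterexample in Proposition \ref{prop:sharp}(i) uses a singular cardinal. In between lie the regular cardinals $\theta\geq\omega_2$ that are not countably inaccessible. They are collapsed by $\PP_\theta$, and our definition of narrow sets no longer isolates the ground model.

\begin{question}
If $\theta\geq\omega_2$ is regular and $G$ is $\PP_\theta$-generic over $\VV$, is $\VV$ definable in $\VV[G]$ from the parameter $\theta$?
\end{question}

By Proposition \ref{prop:sharp}(ii), the partial orders $\CC_\theta$ cannot detect the addition of a Cohen real. We do not know whether small forcing is the only obstacle to an analogue of Theorem \ref{thm:all}.

\begin{question}
In the setting of Theorem \ref{thm:transfer}, is there always a $\gamma<\theta$ with $\UU\subseteq\VV[G_\gamma]$?
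\end{question}

The same question can be asked about two grounds in which $\theta$ is inaccessible and which have a common $\Col$-generic extension. Our methods do not settle it, and they leave open \cite[Question 9.2]{HLN}, which asks whether the L\'evy collapse detects weak compactness among inaccessible cardinals.

\end{document}
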